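# Rogue waves of optimal height in the massive Thirring model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the greatest height that a solution of the massive Thirring (MT) model can reach from a small perturbation of an unstable plane wave. If the background has amplitude $\rho$ and the perturbation has size $e^{-bT}$, the greatest height at time $T$ is $(\kappa+o(1))T$, where $\kappa(\rho,b)$ is an explicit elliptic integral. The upper bound holds for all solutions, with no decay or periodicity assumed. It is attained by explicit regular waves of order $N$, which exist on every unstable background and leave it exponentially in time. In contrast, the known rational rogue waves need $\rho<1$ and leave the background algebraically. For $b=0$ the rate is $8\rho^3/(3\pi)$ when $\rho\le1$, and it follows a different law when $\rho>1$.

## 1. Introduction

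Rogue waves are tall, short-lived excitations of an almost uniform wave train. For the focusing nonlinear Schrödinger (NLS) equation, the standard examples are the Peregrine wave [1], its rational relatives of higher order [2,3], and the Akhmediev breathers [4]. Peak heights are known for multi-breathers [5] and for finite-gap solutions [6]. Formation times are known when one mode [7] or finitely many modes [8] are unstable. These works concern particular families or a fixed number of modes. They do not determine how tall a wave can become in a given time.

The massive Thirring (MT) model [9] is an integrable nonlinear Dirac equation [10,11], which also describes light in Bragg gratings. Its first-order rogue wave was found in [12,13], and higher orders were obtained by Darboux transformations in [14,15]. Periodic anomalous waves in a relativistic setting were studied in [16]. Chen, Yang and Feng [17] gave determinant formulas for rational rogue waves of every order $N$ on backgrounds with $0<\rho^2<1$. They found the peak height $(2N+1)\rho$ by computing five orders. Recently, Zhao and Pelinovsky [18] classified the unstable plane waves. These include all backgrounds with $\rho\ge1$, which the rational waves of [17] do not cover.

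In this paper, we improve the result of [17] in three respects. Waves of arbitrary height are constructed on every unstable background. They grow from exponentially small perturbations, which no rational solution can do. Finally, they are proved to be optimal to leading order among all solutions of the model.

The Darboux transformation that we use is classical [11,13], and the addition of peak heights is known for the NLS equation [5]. Equilibrium measures for many-soliton limits go back to Lax and Levermore [19], and our upper bound is in the spirit of the Bernstein–Walsh lemma [20]. The new results are the optimal choice of spectral data, the decay estimate uniform in the order, and the matching bound for arbitrary solutions.

Section 2 states the results. Section 3 derives the solutions and the measure that selects their spectral data. Section 4 treats their emergence from the background, and Section 5 proves the upper bound. Section 6 contains a summary.

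## 2. Optimal Rogue Wave Solutions

In light-cone coordinates the MT model is
$$
iu_x+v+\sigma u|v|^2=0,\qquad iv_t+u+\sigma v|u|^2=0,\qquad \sigma=\pm1. \tag{1}
$$
A plane wave with real amplitudes $(\rho_1,\rho_2)$ is unstable exactly when $\rho^2:=-\sigma\rho_1\rho_2>0$ [18]. The map $(u,v)\mapsto(\bar u,-\bar v)$ reverses $\sigma$, and the boost $(u,v)(x,t)\mapsto(\ell u,\ell^{-1}v)(x/\ell^2,\ell^2t)$ equalizes the amplitudes. We therefore take $\sigma=-1$ and
$$
u_0=v_0=\rho e^{i\omega\tau},\qquad \omega=1-\rho^2,\qquad \tau=x+t,\qquad \chi=x-t .
$$
Here $\tau$ and $\chi$ are time and space in the rest frame of the background.

The unstable modes are labelled by the band $0<\xi<\min(1,\rho^2)$. They have wavenumber $2\sqrt{(1-\xi)(\rho^2-\xi)}$ and gain
$$
\Omega(\xi)=2\sqrt{\xi(\rho^2-\xi)} .
$$
The largest gain is $\Gamma=\Omega(\xi_c)$, where $\xi_c=\min(1,\rho^2/2)$.

Consider all $C^1$ solutions on the light-cone triangle $0\le\tau\le T-|\chi|$ with
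$$
|u-\rho|\le\varepsilon,\qquad |v-\rho|\le\varepsilon\qquad\text{at }\tau=0 .
$$
Let $H(\varepsilon,T)$ be the supremum of $\max(|u|,|v|)$ at the apex $(\chi,\tau)=(0,T)$. By translation invariance, it bounds the amplitude everywhere at time $T$ for perturbations of size $\varepsilon$.

For a parameter $0\le\xi_-<\xi_c$, put
$$
\xi_+=\min(1,\rho^2-\xi_-),\qquad \hat\xi=\tfrac12(\rho^2+\xi_+-\xi_-),\qquad
R(\xi)=(\hat\xi-\xi)\sqrt{\frac{|\xi-\xi_-|}{\xi(\xi_+-\xi)(\rho^2-\xi)}} .
$$
Then $\xi_-<\xi_+\le\hat\xi\le\rho^2$, and either $\xi_+=1$ or $\xi_+=\hat\xi$. Define
$$
b=2\int_0^{\xi_-}R\,d\xi,\qquad d\nu=\frac2\pi R\,d\xi\ \text{ on }[\xi_-,\xi_+],\qquad \kappa=2\int\sqrt\xi\,d\nu. \tag{2}
$$
We have $R\le\rho/\sqrt\xi$ on $(0,\xi_-)$, and $\sqrt\xi R\le\rho\sqrt{(\xi-\xi_-)/(\xi_+-\xi)}$ on $(\xi_-,\xi_+)$. By dominated convergence, $b$ and $\kappa$ are continuous in $\xi_-$, with $b\to\Gamma$ and $\kappa\to0$ as $\xi_-\to\xi_c$. Also $b=0$ exactly when $\xi_-=0$. Thus every $b\in[0,\Gamma)$ arises from some $\xi_-$.

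Our main result is the following. It shows in particular that $\kappa$ depends only on $\rho$ and $b$.

**Theorem 1.** *Let $\rho>0$, and let $T\to\infty$ and $\varepsilon\to0$ with $T^{-1}\log(1/\varepsilon)\to b$. If $0\le b<\Gamma$, then*
$$
H(\varepsilon,T)=\big(\kappa(\rho,b)+o(1)\big)T,
$$
*with $\kappa$ given by (2). If $b\ge\Gamma$, then $H(\varepsilon,T)=o(T)$. In particular,*
$$
\kappa(\rho,0)=\frac{8\rho^3}{3\pi}\quad(\rho\le1),\qquad
\kappa(\rho,0)=\frac4\pi\int_0^1\sqrt{(1-\eta^2)(\rho^2-\eta^2)}\,d\eta\quad(\rho\ge1). \tag{3}
$$

We now describe the optimal waves. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Write the spectral parameter as $\zeta=e^{i\psi}$, and set
$$
\eta=\sin\psi,\qquad \xi=\eta^2,\qquad A=-\eta\sigma_3+i\rho\sigma_1,\qquad
\Psi_0=e^{i\omega\tau\sigma_3/2}\,e^{(\chi\cos\psi+i\tau\eta)A}\,\mathbf w(\zeta).
$$
The vector $\mathbf w$ is holomorphic and nonzero near the arc $0<\psi<\pi/2$.

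Choose nodes $\zeta_j=e^{i\psi_j}$ on this arc, with repetitions allowed, and let $\eta_j=\sin\psi_j$. For $j=1,\dots,N$, write $\Psi_{j-1}(\zeta_j)=(y_1,y_2)^{\mathsf T}$ and define
$$
f_j=\bar\zeta_j|y_1|^2+\zeta_j|y_2|^2,\qquad \phi_j=\arg f_j,\qquad a_j=\sin2\psi_j\,\frac{y_1\bar y_2}{|f_j|},
$$
$$
u_j=e^{-2i\phi_j}u_{j-1}+2ia_je^{-i\phi_j},\qquad v_j=e^{2i\phi_j}v_{j-1}+2ia_je^{i\phi_j}, \tag{4}
$$
$$
D_j=\begin{pmatrix}\sin(\psi+\phi_j)&-a_j\\-\bar a_j&\sin(\psi-\phi_j)\end{pmatrix},\qquad
\Psi_j=\frac{D_j\Psi_{j-1}}{\eta-\eta_j}.
$$

**Theorem 2.** *The pair $(u_N,v_N)$ is a smooth solution of (1) on the whole plane, and*
$$
|u_N|,\ |v_N|\le\rho+2\sum_{j=1}^N\eta_j .
$$
*If $\mathbf w=(1,i)^{\mathsf T}$, equality holds for both components at the origin.*

**Theorem 3.** *Fix $\xi_-$ and let $T_N=(N+1)/\nu([\xi_-,\xi_+])$. Take $\mathbf w=(1,i)^{\mathsf T}$, and let $\eta_1^2<\dots<\eta_N^2$ divide $[\xi_-,\xi_+]$ into $N+1$ intervals of equal $\nu$-mass. Then the peak height is $\kappa T_N+O(1)$. There is a real constant $\vartheta_N$ such that, for all $\chi$ and $\pm\tau\ge T_N$,*
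$$
\big|u_N-\rho e^{i(\omega\tau\mp\vartheta_N)}\big|+\big|v_N-\rho e^{i(\omega\tau\mp\vartheta_N)}\big|
\le CN^5e^{-bT_N-\Omega_*(|\tau|-T_N)}. \tag{5}
$$
*Here $\Omega_*=\min_j\Omega(\eta_j^2)$ satisfies $\Omega_*\ge b+c$ if $b>0$, and $\Omega_*\ge cN^{-1/2}$ if $b=0$. The positive constants $c,C$ depend only on $\rho$ and $\xi_-$.*

Three remarks follow. First, let $\rho<1$ and take all $\eta_j=\rho$. Since $A^2=(\eta^2-\rho^2)I$, formula (4) becomes the degenerate Darboux construction of rational rogue waves [14,15]. Theorem 2 then gives the height $(2N+1)\rho$ for every $N$. Theorem 3 shows that spreading the nodes along the band turns the algebraic approach to the background into an exponential one.

Second, the optimal nodes are elementary when $b=0$. For $\rho\le1$,
$$
\eta_j=\rho\sqrt{\frac{j}{N+1}},\qquad T_N=\frac{\pi(N+1)}{2\rho^2}.
$$
For $\rho\ge1$, we have $T_N=\pi(N+1)/(2\rho)$, and the wavenumbers are the first $N$ multiples of $\pi/T_N$. The wave then has spatial period $2T_N$, which is the width of the backward light cone of its peak at time $-T_N$. At $\rho=1$ the slope of (3) drops from $8/\pi$ to $4/\pi$. As $\rho\to\infty$, we have $\kappa(\rho,0)\sim\rho$.

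Third, the optimal waves are localized in time but quasi-periodic in space. Only the initial data inside the light cone affect the peak, so the perturbation may be cut off outside it. For fixed $\varepsilon$, Theorem 1 and a diagonal argument give
$$
\liminf_{T\to\infty}\frac{H(\varepsilon,T)}T\ge\kappa(\rho,0),\qquad
\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac{H(\varepsilon,T)}T=\kappa(\rho,0).
$$

## 3. Derivation of the rogue wave solutions

### 3.1. Lax pair

System (1) with $\sigma=-1$ is the compatibility condition of $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
$$
U=\frac i2(\zeta^2-|v|^2)\sigma_3+i\zeta\begin{pmatrix}0&v\\\bar v&0\end{pmatrix},\qquad
V=\frac i2(\zeta^{-2}-|u|^2)\sigma_3-\frac i\zeta\begin{pmatrix}0&u\\\bar u&0\end{pmatrix}. \tag{6}
$$
Both matrices are traceless, and anti-Hermitian for real $\zeta$. Both have the symmetries
$$
U(-\zeta)=\sigma_3U(\zeta)\sigma_3,\qquad \overline{U(\bar\zeta)}=\sigma_2U(\zeta)\sigma_2. \tag{7}
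$$
On the background, removing the gauge factor $e^{i\omega\tau\sigma_3/2}$ turns $U$ and $V$ into $\zeta A$ and $-A/\zeta$. Hence $\Psi_0$ solves the background Lax pair.

### 3.2. Darboux transformation and peak height

**Lemma 1.** *Let $y\ne0$ solve the Lax pair of a smooth solution $(u_{j-1},v_{j-1})$ at $\zeta_j$. Then $(u_j,v_j)$ is a smooth solution, and $D_j$ maps solutions of the old Lax pair to solutions of the new one. Moreover,*
$$
D_j(\zeta_j)y=0,\qquad \det D_j=\eta^2-\eta_j^2,\qquad |a_j|\le\eta_j .
$$

*Proof.* We drop the index $j$ from $D,f,\phi,a$ and write $v=v_{j-1}$. Since $\operatorname{Re}f=|y|^2\cos\psi_j>0$, all quantities are smooth. The identities
$$
|f|\sin(\psi_j+\phi)=|y_2|^2\sin2\psi_j,\qquad |f|\sin(\psi_j-\phi)=|y_1|^2\sin2\psi_j
$$
give $D(\zeta_j)y=0$. Thus $\det D=\eta^2-\sin^2\phi-|a|^2$ vanishes at $\eta=\eta_j$. This proves the last two claims.

Let $\tilde U=(D_x+DU)D^{-1}$. Differentiating $D(\zeta_j)y=0$ gives $(D_x+DU)y=0$ at $\zeta_j$, so $\tilde U$ has no pole there. The matrix $D$ satisfies (7) with a minus sign on each right side. Hence $\tilde U$ satisfies (7) and has no poles at $-\zeta_j$ or $\pm\bar\zeta_j$. It is traceless because $\det D$ does not depend on $x$.

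Expansion at $\zeta=\infty$ and $\zeta=0$ shows that $\tilde U$ has the form (6). Its off-diagonal field is $v_j$, and $|v|^2+2\phi_x$ replaces $|v|^2$ on the diagonal. Now compare the $\zeta^2$ coefficients in
$$
\det\tilde U=\det(U+D^{-1}D_x),\qquad D^{-1}D_x=i\phi_x\sigma_3+O(\zeta^{-1}),
$$
noting that the diagonal of $D^{-1}D_x$ is even in $\zeta$. The result is $|v|^2+2\phi_x=|v_j|^2$.

The same argument with $0$ and $\infty$ exchanged treats $V$. Compatibility of the new pair gives (1). ∎

*Proof of Theorem 2.* Suppose that $\Psi_{j-1}$ is holomorphic and nowhere zero near the arc. By Lemma 1, $\Psi_j$ is holomorphic and solves the new Lax pair. The identity
$$
(\eta+\eta_j)\Psi_{j-1}=(\operatorname{adj}D_j)\Psi_j
$$
shows that it is nowhere zero. The recursion is therefore well defined, and each step raises $|u|$ and $|v|$ by at most $2|a_j|\le2\eta_j$.

If $\Psi_{j-1}=(1,i)^{\mathsf T}$ at the origin for all $\zeta$, then $\phi_j=0$, $a_j=-i\eta_j$ and $D_j=\eta I-\eta_j\sigma_2$ there. Hence $\Psi_j=(1,i)^{\mathsf T}$ at the origin as well, and both fields increase by exactly $2\eta_j$. ∎

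### 3.3. The equilibrium measure

Let $\mathcal O=\mathbb C\setminus\big((-\infty,0]\cup[\rho^2,\infty)\big)$. The map $\xi\mapsto\sqrt{(\rho^2-\xi)/\xi}$ takes $\mathcal O$ conformally onto the right half-plane. For $\xi=\rho^2\cos^2\alpha$ and $\xi'=\rho^2\cos^2\alpha'$ with $0<\alpha,\alpha'<\pi/2$, the Green function of $\mathcal O$ is therefore
$$
K(\xi,\xi')=\log\left|\frac{\tan\alpha+\tan\alpha'}{\tan\alpha-\tan\alpha'}\right|
=\log\left|\frac{\sin(\alpha+\alpha')}{\sin(\alpha-\alpha')}\right|. \tag{8}
$$
It is positive and increases as $\xi'$ approaches $\xi$ from either side.

Using principal square roots, define for $\operatorname{Im}\xi\ge0$
$$
p(\xi)=\operatorname{Im}\int_0^\xi\frac{(s-\hat\xi)\sqrt{s-\xi_-}}{\sqrt s\,\sqrt{s-\xi_+}\,\sqrt{s-\rho^2}}\,ds,
$$
and extend it by $p(\bar\xi)=p(\xi)$.

**Lemma 2.** *The function $p$ is continuous and has the following properties.*

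*(a) $p=|\operatorname{Im}\xi|+O(1/|\xi|)$ at infinity, and $p=0$ on $\partial\mathcal O$.*

*(b) $p=b/2$ on $[\xi_-,\xi_+]$, and $0<p<b/2$ on the rest of the band. Near any point of $(\xi_-,\xi_+)$ we have $p\ge b/2$.*

*(c) $\Delta p=\pi\nu$ in $\mathcal O$.*

*(d) $\int K(\xi,\xi')\,d\nu(\xi')=\Omega(\xi)-b$ for $\xi\in[\xi_-,\xi_+]\cap\mathcal O$.*

*Proof.* On the real axis, the integrand is real on $\partial\mathcal O$. It equals $iR$ on $(0,\xi_-)$, equals $R$ on $(\xi_-,\xi_+)$, and is imaginary on $(\xi_+,\rho^2)$. The choice of $\hat\xi$ makes it $1+O(s^{-2})$ at infinity.

The integral is thus $\xi+\text{const}+O(1/\xi)$. The constant is real because $p=0$ on the negative axis. This gives (a).

The function $p$ increases from $0$ to $b/2$ on $(0,\xi_-)$ and is constant on $[\xi_-,\xi_+]$. If the band extends beyond $\xi_+$, then $\hat\xi=\xi_+$, and $p$ decreases to $0$ on $(\xi_+,\rho^2)$. The upward normal derivative of $p$ is $R>0$ on $(\xi_-,\xi_+)$, and it is zero on $(0,\xi_-)\cup(\xi_+,\rho^2)$. This gives (b) and (c).

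Finally, $\operatorname{Re}\Omega-2p$ has Laplacian $-2\pi\nu$ in $\mathcal O$, and tends to zero on $\partial\mathcal O$ and at infinity. It is therefore the Green potential of $\nu$, which gives (d). ∎

If $\xi_-=0$, then $R=1$ for $\rho\le1$, and $R=-\frac d{d\xi}\sqrt{(1-\xi)(\rho^2-\xi)}$ for $\rho\ge1$. This gives (3).

## 4. Dynamics of the rogue wave solutions

### 4.1. Emergence from the background

*Proof of Theorem 3.* Since $\sqrt\xi$ is increasing and at most $1$, we have $2\sum\eta_j=\kappa T_N+O(1)$. Theorem 2 then gives the height.

*Step 1: the nodes.* With respect to $\psi$, the density of $\nu$ is
$$
\frac4\pi(\hat\xi-\xi)\sqrt{\frac{(\xi-\xi_-)(1-\xi)}{(\xi_+-\xi)(\rho^2-\xi)}} .
$$
It is bounded, because $\hat\xi\le\rho^2$ and either $\xi_+=1$ or $\xi_+=\hat\xi$. Hence the $\psi_j$ are at least $c/N$ apart from each other and from the ends of the band. Writing $\eta=\rho\cos\alpha$ with $0<\alpha_j<\pi/2$, we obtain $\cos\psi_j\ge c/N$ and $\sin\alpha_j\ge c/N$.

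If $b>0$, then $[\xi_-,\xi_+]$ is compact in $\mathcal O$, and Lemma 2(d) gives $\Omega_*\ge b+c$. If $b=0$, then $R$ is bounded near $0$, and $R=1$ when $\rho\le1$. This gives $\Omega_*\ge cN^{-1/2}$.

Put $\Omega_j=\Omega(\eta_j^2)$. By monotonicity, $K(\eta_j^2,\eta_l^2)$ is at most the $\nu$-average of $K(\eta_j^2,\cdot)$ over the interval adjacent to $\eta_l^2$ on the side of $\eta_j^2$. These intervals do not overlap, so
$$
\sum_{l\ne j}K(\eta_j^2,\eta_l^2)\le T_N(\Omega_j-b). \tag{9}
$$

*Step 2: a comparison matrix.* Let $\tau\le-T_N$. The vector $\mathbf e(\alpha)=(1,-ie^{i\alpha})^{\mathsf T}$ is an eigenvector of $A$ with eigenvalue $i\rho\sin\alpha$. The vector $(1,i)^{\mathsf T}$ is a combination of $\mathbf e(\pm\alpha_j)$ with coefficients of equal modulus. Therefore
$$
\mathcal D=e^{-i\omega\tau\sigma_3/2}D_N\cdots D_1\,e^{i\omega\tau\sigma_3/2}
$$
satisfies
$$
\mathcal D(\zeta_j)\big(\mathbf e(\alpha_j)+\delta_j\mathbf e(-\alpha_j)\big)=0,\qquad |\delta_j|=e^{-\Omega_j|\tau|}. \tag{10}
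$$
Define
$$
\mathcal D_0=\prod_{l=1}^N\big(i\cos\alpha_l\,A+\eta\sin\alpha_l\,I\big),\qquad E=\mathcal D\,\mathcal D_0^{-1}.
$$
The matrix $\mathcal D_0$ commutes with $A$ and has the same determinant and symmetries as $\mathcal D$. It acts by
$$
\mathcal D_0\mathbf e(\alpha)=B(\alpha)\mathbf e(\alpha),\qquad B(\alpha)=\prod_l\rho\sin(\alpha_l-\alpha).
$$
Thus $E$ is rational and satisfies (7), with at most simple poles at $\pm\zeta_j,\pm\bar\zeta_j$. With $\Theta=\sum\phi_j$, the leading coefficients of the two products give
$$
E(\infty)=e^{i(\Theta+\vartheta_N/2)\sigma_3},\qquad E(0)=e^{i(-\Theta+\vartheta_N/2)\sigma_3},\qquad
e^{i\vartheta_N/2}=\prod_l ie^{-i\alpha_l}. \tag{11}
$$

*Step 3: the residues.* The function $E\mathbf e(-\alpha)=\mathcal D\mathbf e(-\alpha)/B(-\alpha)$ is holomorphic at $\alpha_j$. By (10),
$$
\operatorname*{Res}_{\alpha=\alpha_j}E\mathbf e(\alpha)
=-\delta_j\frac{B(-\alpha_j)}{B'(\alpha_j)}\,\big[E\mathbf e(-\alpha)\big]_{\alpha=\alpha_j}.
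$$
By (8) and (9), the scalar factor has modulus at most
$$
\theta:=e^{-bT_N-\Omega_*(|\tau|-T_N)} .
$$

Let $r_*$ be the largest norm of a residue of $E$ in the variable $\zeta$. By (7), it suffices to consider the poles $\zeta_j$. On a circle of radius $c/N$ about $\zeta_j$, with $c$ small, partial fractions give $\|E\|\le1+CN^2r_*$. The maximum principle gives the same bound, up to a constant, for the bracket above.

Passing from $\alpha$ to $\zeta$, and from the basis $\mathbf e(\pm\alpha_j)$ to the standard basis, costs a factor $CN$ each by Step 1. Hence
$$
r_*\le CN^2\theta\,(1+N^2r_*).
$$
If $CN^4\theta>1/2$, then (5) already follows from Theorem 2. Otherwise $r_*\le2CN^2\theta$.

*Step 4: the fields.* All poles lie on the unit circle. Therefore $E(0)-E(\infty)$, $E'(0)$ and the coefficient $E_1$ of $1/\zeta$ at infinity are all $O(N^3\theta)$. By (11), $e^{2i\Theta}=1+O(N^3\theta)$.

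The matrix $E$ intertwines the pair $(\zeta A,-A/\zeta)$ with the Lax pair of $(u_N,v_N)$ in the same gauge. The order $\zeta$ of the $x$-equation and the order $1/\zeta$ of the $t$-equation give
$$
v_Ne^{-i\omega\tau}=\rho e^{i(\vartheta_N+2\Theta)}+O(\|E_1\|),\qquad
u_Ne^{-i\omega\tau}=\rho e^{i(\vartheta_N-2\Theta)}+O(\|E'(0)\|).
$$
This proves (5) for $\tau\le-T_N$. For $\tau\ge T_N$, replace every $\alpha_j$ by $-\alpha_j$. ∎

### 4.2. The lower bound in Theorem 1

Let $0<b<\Gamma$ and $0<\delta<1$. Take the largest $N$ with $T_N\le(1-\delta)T$. Translate the wave of Theorem 3 so that its peak lies at $(0,T)$, and multiply it by a suitable constant phase. By (5), it differs from $\rho$ at $\tau=0$ by at most $CN^5e^{-bT-c\delta T}$, which is eventually less than $\varepsilon$. Hence $\liminf H/T\ge(1-\delta)\kappa$, and $\delta$ is arbitrary.

The case $b=0$ follows because $H$ is nondecreasing in $\varepsilon$ and $\kappa$ is continuous as $\xi_-\to0$.

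## 5. Height bound for arbitrary small perturbations

**Theorem 4.** *Fix $\xi_-$, with $b$ and $\kappa$ as in (2). If $T_n\to\infty$, $\varepsilon_n\to0$ and $\liminf T_n^{-1}\log(1/\varepsilon_n)\ge b$, then*
$$
\limsup H(\varepsilon_n,T_n)/T_n\le\kappa .
$$

This completes the proof of Theorem 1, the case $b\ge\Gamma$ following from $\xi_-\to\xi_c$. To prove it, take any sequence of admissible solutions. We usually omit the index $n$. By the symmetry $(u,v,\chi)\mapsto(v,u,-\chi)$, it suffices to bound $u$.

### 5.1. Growth exponents of the transfer matrices

For $-1\le\beta\le1$, let $\Phi_\beta(\zeta)$ be the transfer matrix of (6) from $(\chi,\tau)=(\beta T,0)$ to the apex. It is independent of the path, has determinant $1$, and is unitary for real $\zeta$.

Along the left side of the triangle only $x$ varies, over a length $T$, so $\Phi_{-1}$ is entire in $\zeta$. Similarly, $\Phi_1$ is entire in $1/\zeta$. The conservation law $(|u|^2)_x+(|v|^2)_t=0$ gives
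$$
\int_{\rm left}|v|^2dx+\int_{\rm right}|u|^2dt=\frac12\int_{-T}^T(|u|^2+|v|^2)\Big|_{\tau=0}d\chi\le2(\rho+\varepsilon)^2T. \tag{12}
$$

For a sequence of vector or matrix functions $Y_n$, write
$$
\langle Y\rangle(\zeta)=\limsup_{n\to\infty,\ \zeta'\to\zeta}T_n^{-1}\log\|Y_n(\zeta')\| .
$$
Suppose that the $Y_n$ are holomorphic and $T_n^{-1}\log\|Y_n\|$ is locally bounded above. Then $\langle Y\rangle$ is subharmonic, being a decreasing limit of regularized suprema of subharmonic functions [20].

Put $m_\beta=\langle\Phi_\beta\rangle$. Estimating the Hermitian parts of $U$ and $V$, and using (12) with the Cauchy–Schwarz inequality, we find
$$
m_{-1}(\zeta)\le|\operatorname{Im}\zeta|\big(|\operatorname{Re}\zeta|+\sqrt2\rho\big),\qquad
m_1(\zeta)\le|\operatorname{Im}\zeta^{-1}|\big(|\operatorname{Re}\zeta^{-1}|+\sqrt2\rho\big). \tag{13}
$$

On the base of the triangle, the Lax equation is
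$$
\Psi_\chi=\big(A\cos\psi+O(\varepsilon)\big)\Psi,
$$
locally uniformly for $\zeta\ne0$. In particular, the local upper bound required above holds for every $\Phi_\beta$. The matrix $A\cos\psi$ has eigenvalues $\pm\mu$, where $\mu^2=(1-\xi)(\xi-\rho^2)$.

Let $k=|\operatorname{Re}\mu|$, and let $\Sigma$ be the zero set of $k$ in the upper half-plane $\mathbb C_+$. It consists of the arcs of the unit circle where $0<\xi\le\min(1,\rho^2)$, and the part of the imaginary axis where $\xi\ge\max(1,\rho^2)$.

Off $\Sigma$, let $\mathbf e_\pm$ be local holomorphic eigenvectors for the eigenvalues with real parts $\pm k$. The functions
$$
F_+=\langle\Phi_{-1}\mathbf e_+\rangle-k,\qquad F_-=\langle\Phi_1\mathbf e_-\rangle-k
$$
do not depend on the normalization and are subharmonic on $\mathbb C_+\setminus\Sigma$.

**Lemma 3.** *On $\mathbb C_+\setminus\Sigma$, for $|\beta|\le1$ and $|s|\le b/2$,*
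$$
\max\big(\langle\Phi_\beta\mathbf e_+\rangle-s,\ \langle\Phi_\beta\mathbf e_-\rangle+s\big)
=\max\big(F_+-\beta k-s,\ F_-+\beta k+s\big).
$$
*In particular, $m_\beta=\max(F_+-\beta k,\ F_-+\beta k)$.*

*Proof.* Work on a small closed disk disjoint from $\Sigma$, with $\operatorname{Re}\mu=k$. Write the solution on the base that equals $\mathbf e_+$ at $\chi=-T$ as $\lambda(\mathbf e_++z_+\mathbf e_-)$. Then
$$
z_+'=-2\mu z_++O(\varepsilon)(1+|z_+|^2),\qquad \lambda'/\lambda=\mu+O(\varepsilon)(1+|z_+|).
$$
Since $k$ is bounded below, $z_+=O(\varepsilon)$ on the whole base. At $\chi=\beta T$ we get $\log|\lambda|=(1+\beta)kT+O(\varepsilon T)$. Hence
$$
\langle\Phi_\beta(\mathbf e_++z_+\mathbf e_-)\rangle=F_+-\beta k .
$$
Starting from $\chi=T$ gives likewise $\langle\Phi_\beta(\mathbf e_-+z_-\mathbf e_+)\rangle=F_-+\beta k$, with $z_-=O(\varepsilon)$.

The two sides of the claimed identity are therefore the exponents of two matrices that differ by the right factor
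$$
\begin{pmatrix}1&z_-e^{2sT}\\z_+e^{-2sT}&1\end{pmatrix}.
$$
This factor tends to $I$ if $s=0$ or $|s|<b/2$. The endpoint values follow by continuity in $s$. ∎

### 5.2. Comparison with a Green potential

Regard $p$ as a function of $\zeta$ through $\xi=\sin^2\psi$. On $\mathbb C_+\setminus\Sigma$, define
$$
h=\operatorname{sgn}(|\zeta|-1)\,p,\qquad g=\max(F_+-h,\ F_-+h).
$$
The function $h$ is harmonic on this set. Across the part of the unit circle where $\rho^2<\xi<1$, it is the odd reflection of $p$, which vanishes there. Across the part of the imaginary axis where $1<\xi<\rho^2$, Lemma 2(c) applies. Thus $g$ is subharmonic off $\Sigma$.

Lemma 3 gives
$$
|g-m_\beta|\le|h-\beta k|. \tag{14}
$$
Both $p$ and $k$ vanish for real $\zeta$, and both equal $|\operatorname{Im}\xi|+O(1/|\xi|)$ for large $\xi$. Therefore $h+k=O(|\zeta|^2)$ at $0$, and $h-k=O(|\zeta|^{-2})$ at infinity.

By (13) and (14), $g$ is locally bounded above, and $\limsup g\le0$ at every boundary point of $\mathbb C_+$, including infinity. Extend $g$ to $\Sigma$ by taking upper limits. The extension is upper semicontinuous.

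Let $G(\zeta,\zeta')=\log|(\zeta-\bar\zeta')/(\zeta-\zeta')|$ and $\zeta_\xi=e^{i\arcsin\sqrt\xi}$, and put
$$
P(\zeta)=\frac12\int\big[G(\zeta,\zeta_\xi)+G(\zeta,-\bar\zeta_\xi)\big]\,d\nu(\xi).
$$
Expanding at the origin gives
$$
P(\zeta)=\kappa\operatorname{Im}\zeta+O(|\zeta|^2). \tag{15}
$$
Let $Z\subset\mathbb C_+$ be the finite set where $\xi\in\{\xi_-,\xi_+,1,\rho^2\}$.

**Lemma 4.** *We have $g\le P$ on $\mathbb C_+\setminus Z$.*

*Proof.* Off $\Sigma$, the function $g-P$ is subharmonic. Let $\zeta_*\in\Sigma\setminus Z$. Near $\zeta_*$, choose a holomorphic branch of $\mu$ and holomorphic eigenvectors $\mathbf e_1,\mathbf e_2$ for $\mu,-\mu$. The sign of $\operatorname{Re}\mu$ changes across $\Sigma$.

Put $\tilde h=h\operatorname{sgn}\operatorname{Re}\mu$. If $\zeta_*$ is on the unit circle, then $\tilde h=\pm p$ with the same sign on both sides. If $\zeta_*$ is on the imaginary axis, then $\tilde h$ extends harmonically across the axis and vanishes on it.

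For $|\beta|\le1$ and a harmonic function $s$ with $|s|\le b/2$, the function
$$
M=\max\big(\langle\Phi_\beta\mathbf e_1\rangle-s,\ \langle\Phi_\beta\mathbf e_2\rangle+s\big)
$$
is subharmonic in a full neighbourhood of $\zeta_*$. Applying Lemma 3 on each side of $\Sigma$ gives
$$
|g-M|\le|\tilde h-\beta\operatorname{Re}\mu-s|\qquad\text{off }\Sigma. \tag{16}
$$
In each of the three cases below, the right side tends to zero at $\zeta_*$. It follows that $g(\zeta_*)\le M(\zeta_*)$.

(i) Suppose that $\xi(\zeta_*)\in(\xi_-,\xi_+)$. Take $\beta=0$ and $s=\pm b/2$, with the sign in $\tilde h=\pm p$. By (16) and Lemma 2(b),
$$
g-P\ge M-(P+p)+b/2\qquad\text{off }\Sigma,
$$
and the reverse inequality holds at $\zeta_*$. By Lemma 2(c) and conformal invariance, the Laplacians of $P$ and $p$ cancel. The right side is thus subharmonic, and $g-P$ satisfies the submean inequality at $\zeta_*$.

(ii) Suppose that $b>0$ and $\zeta_*$ is any other point of $\Sigma\setminus Z$. By Lemma 2, $\tilde h$ is harmonic and $|\tilde h|<b/2$ near $\zeta_*$. Take $\beta=0$ and $s=\tilde h$. Then $g=M$ off $\Sigma$ and $P$ is harmonic, so the submean inequality holds again.

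(iii) Suppose that $b=0$ and (i) does not apply. Then $\zeta_*$ is on the imaginary axis. We have $p=k$ if $\rho\ge1$, and $p=|\operatorname{Im}\xi|\le k$ if $\rho\le1$. The last inequality holds because $k-\operatorname{Im}\xi$ is bounded and harmonic in the upper half $\xi$-plane, with nonnegative boundary values.

Thus $\tilde h$ and $\operatorname{Re}\mu$ are harmonic, vanish on the axis, and satisfy $|\tilde h|\le|\operatorname{Re}\mu|$. Some $\beta\in[-1,1]$ therefore makes the gradient of $\tilde h-\beta\operatorname{Re}\mu$ vanish at $\zeta_*$. With $s=0$, the right side of (16) is $O(|\zeta-\zeta_*|^2)$. Hence $g-P$ satisfies the submean inequality on circles of radius $r$, up to an error $O(r^2)$.

Now define
$$
W(\zeta)=\min(\arg\zeta,\ \pi-\arg\zeta)+\sum_{z\in Z}G(\zeta,z).
$$
This function is positive and superharmonic. At each point of the imaginary axis outside $Z$, it exceeds its mean over a small circle of radius $r$ by at least a constant times $r$. This absorbs the error in (iii).

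For every $\delta>0$, the function $g-P-\delta W$ is thus upper semicontinuous and satisfies the local submean inequality throughout $\mathbb C_+$. On $Z$ it equals $-\infty$. It is therefore subharmonic, with nonpositive upper limits on the boundary, so it is nonpositive. Let $\delta\to0$. ∎

### 5.3. From the exponent to the height

*Proof of Theorem 4.* By (14), (15) and Lemma 4,
$$
m_{-1}(\zeta)\le\kappa\operatorname{Im}\zeta+C|\zeta|^2
$$
near $0$ in $\mathbb C_+\setminus\Sigma$. The bound extends to $\Sigma$ by the submean inequality on disks, and to the real axis by (13).

Fix a small $r>0$. By compactness, for all large $n$,
$$
T^{-1}\log\|\Phi_{-1}(\zeta)\|\le\kappa\operatorname{Im}\zeta+2Cr^2
$$
on the closed upper semicircle $|\zeta|=r$. On the diameter the left side is zero. In the half-disk, the semicircle has harmonic measure at most $2y/r$ at the point $iy$. The maximum principle gives
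$$
\log\|\Phi_{-1}(iy)\|\le(\kappa+4Cr)Ty,\qquad 0<y<r. \tag{17}
$$

Along the left side of the triangle, put $\vartheta(x)=\int^x|v|^2dx$, starting from the corner, and $J=\int ve^{i\vartheta}dx$. Expanding the $x$-equation to first order in $\zeta$ gives
$$
\Phi_{-1}(0)^{-1}\Phi_{-1}(iy)=I-y\begin{pmatrix}0&J\\\bar J&0\end{pmatrix}+O(y^2).
$$
Since $\Phi_{-1}(0)$ is unitary, $\|\Phi_{-1}(iy)\|=1+|J|y+O(y^2)$. Letting $y\to0$ in (17), with $n$ fixed, yields $|J|\le(\kappa+4Cr)T$.

Finally, the first equation of (1) says that $(ue^{i\vartheta})_x=ive^{i\vartheta}$. At the apex, therefore,
$$
|u|\le\rho+\varepsilon+|J|\le\rho+\varepsilon+(\kappa+4Cr)T .
$$
Let $n\to\infty$ and then $r\to0$. ∎

## 6. Summary and Discussions

We have found the sharp leading-order relation between the size of a perturbation, the time elapsed and the greatest wave height in the MT model. It holds on every unstable plane wave, with time measured in the rest frame of that wave. The optimal solutions are regular multi-breathers whose nodes follow the measure (2).

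The bound also applies to the rational waves of [17]. For $\rho<1$, any solution that reaches the height $(2N+1)\rho$ from a perturbation tending to zero needs a time of at least $(3\pi/4-o(1))N/\rho^2$ as $N\to\infty$. The waves of Theorem 3 attain this time.

Our proof gives no rate for the $o(1)$ term in the upper bound, and it does not show that the optimal waves are unique. The corresponding problem in a frame where the background moves is also left open.
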